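\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\title[Formal solutions of $p$--adic differential equations]{Formal solutions of nonlinear $p$--adic differential equations. The optimal arithmetical condition for convergence.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sibuya and Sperber proved that a formal power series solution of a nonlinear $p$--adic differential equation converges when its exponents satisfy a Diophantine condition of polynomial type. For linear equations an exponential condition is enough. We close this gap by finding the necessary and sufficient condition for analytic nonlinear equations. It reads $B(\lambda)=\sum_k 1/n_k<\infty$ for every exponent $\lambda\in\Z_p\setminus\Z$, where $n_k$ is the least positive integer congruent to $\lambda$ modulo $p^k$.

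Whenever the condition fails there is a first order equation, with entire right hand side, whose formal solution diverges. In particular the condition of the linear theory is not sufficient. For normalized first order equations we show that the logarithm of the optimal radius equals $-B(\lambda)$ up to a universally bounded error, and we determine the growth of the divergent solutions.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a complete valued field extending $\Q_p$, with valuation $v$ and absolute value $|\cdot|=p^{-v(\cdot)}$, and let $\theta=x\,d/dx$. Consider the Briot--Bouquet equation
\begin{equation}\label{eq:BB}
\theta y-\lambda y=x\,G(x,y),\qquad y(0)=0,
\end{equation}
where $G$ is a convergent power series. If $\lambda$ is not a positive integer, it has a unique formal solution $\sum_{m\ge1}y_mx^m$, and computing $y_m$ requires a division by $m-\lambda$. Over the complex numbers these divisors tend to infinity. For $\lambda\in\Z_p$ they accumulate at zero, so convergence is a small divisors problem. The same happens for equations of any order, the role of $\lambda$ being played by the roots of the indicial polynomial, called the \emph{exponents}.

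Clark~\cite{Clark} proved convergence for linear equations whose exponents satisfy $v(m-\lambda)=O(\log m)$. Sibuya and Sperber~\cite{SS1,SS2} extended his theorem to nonlinear equations. In the linear case the sharp hypothesis is known to be $v(m-\lambda)=O(m)$. In the nonlinear case the range between these two conditions has, to our knowledge, remained open.

For $\lambda\in\Z_p$ which is not a positive integer, set
\begin{equation}\label{eq:B}
n_k(\lambda)=\min\{n\ge1:\ n\equiv\lambda \bmod p^k\},\qquad
B(\lambda)=\sum_{k\ge1}\frac1{n_k(\lambda)}.
\end{equation}
Our main result (Theorem~\ref{th:main}) is the following: \emph{the formal solutions of analytic equations with a given indicial polynomial all converge if and only if $B(\lambda)<\infty$ for each of its roots $\lambda\in\Z_p\setminus\Z$.}

The answer differs from both classical conditions. If $\log^*$ denotes the iterated logarithm, then $v(m-\lambda)=O\big(m/(\log^*m)^{1+\varepsilon}\big)$ implies convergence when $\varepsilon>0$, and does not when $\varepsilon=0$ (Corollary~\ref{cor:threshold}).

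In sections~\ref{sec:universal} and~\ref{sec:proofs} we treat the Taylor coefficients of $G$ as indeterminates, so that each $y_m$ becomes a polynomial, and we estimate the Gauss norms of these polynomials from both sides (Theorem~\ref{th:universal}). The upper bound follows Bruno's method~\cite{Bruno}, in the formulation by trees used in~\cite{Carletti}. The lower bound is the main point. Different trees contribute to the same monomial, and over a $p$--adic field no positivity argument can prevent them from cancelling. We get around this by a sequence of substitutions and quasi--homogeneous degenerations. Each step records the effect of all the previous small divisors in a single monomial and removes the other terms they have produced (Lemma~\ref{lem:transfer}).

In section~\ref{sec:first} we apply these estimates to equation~\eqref{eq:BB}. We obtain a $p$--adic counterpart of Yoccoz's estimate~\cite{Yoccoz} for the size of Siegel disks (Theorem~\ref{th:radius}), and the optimal growth of divergent solutions (Theorem~\ref{th:growth}). Section~\ref{sec:general} deals with equations of any order. Two appendices contain the facts on Gauss norms that we need and the proof of the counting lemma.

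Throughout the paper $\log$ is the logarithm in base $p$.

\section{The universal formal solution}\label{sec:universal}

\subsection{Statement of the Problem}

Fix $\lambda\in\Z_p\setminus\Z_{>0}$ and write $n_k=n_k(\lambda)$. Besides $B(\lambda)$ we will use the finite sums
\[
B_m(\lambda)=\sum_{k:\ n_k\le m}\frac1{n_k},
\]
which increase to $B(\lambda)$.

Let $t=(t_{ab})_{a\ge1,\,b\ge0}$ be indeterminates. The equation
\begin{equation}\label{eq:univ}
(\theta-\lambda)y=\sum_{a\ge1,\ b\ge0}t_{ab}\,x^ay^b
\end{equation}
has a unique solution $y=\sum_{m\ge1}y_mx^m$ with $y_m\in\Q_p[t]$. We call it the \emph{universal solution}. Replacing the $t_{ab}$ by the coefficients of $xG$ gives the coefficients $y_m(G)$ of the solution of~\eqref{eq:BB}.

The \emph{Gauss norm} $\|f\|$ of a polynomial $f$ is the largest absolute value of its coefficients. Our first problem is to find the growth of $\|y_m\|$.

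\subsection{The tree formalism}\label{ssec:trees}

A \emph{labeled tree of weight $m$} is a finite rooted tree in which each node $w$ carries a positive integer $m_w$. We require that the root has label $m$, and that the label of each node is strictly larger than the sum of the labels of its children. Such a tree has at most $m$ nodes.

For later use we consider an equation more general than~\eqref{eq:univ}:
\begin{equation}\label{eq:reduced}
P(\theta)y=x\,G(x,y,\theta y,\dots,\theta^ry),\qquad y(0)=0,
\end{equation}
where $P$ is a polynomial with no positive integer root. A monomial $\tau x^a\,\theta^{i_1}y\cdots\theta^{i_b}y$ on the right hand side has $a\ge1$, and its contribution to $y_m$ is
\begin{equation}\label{eq:rec}
\frac{\tau}{P(m)}\sum_{m_1+\dots+m_b=m-a}m_1^{i_1}\cdots m_b^{i_b}\;y_{m_1}\cdots y_{m_b}.
\end{equation}
We represent a term of this sum by a node of label $m$ with children of labels $m_1,\dots,m_b$, and we iterate. Thus $y_m$ is a finite sum of terms
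\begin{equation}\label{eq:tree}
(\text{integer})\cdot\prod_{w\in T}\frac{\tau_w}{P(m_w)},
\end{equation}
where $T$ is a labeled tree of weight $m$ and each $\tau_w$ is a Taylor coefficient of $G$. This is the tree form of Lagrange inversion, as in~\cite{Carletti}.

For the universal solution $\tau_w=t_{a_wb_w}$, where $b_w$ is the number of children of $w$. Hence each monomial $\prod_w t_{a_wb_w}$ of $y_m$ has degree at most $m$ and satisfies
\begin{equation}\label{eq:degree}
\sum_w a_w=m,\qquad \sum_w b_w<m .
\end{equation}

The small divisors in~\eqref{eq:tree} are controlled by the following version of the counting lemmas of Bruno~\cite{Bruno} and Davie~\cite{Davie}. It is proved in Appendix~\ref{app:count}.

\begin{lemma}[Counting lemma]\label{lem:count}
In a labeled tree of weight $m$, the number of nodes with $m_w\equiv\lambda\bmod p^k$ is zero if $m<n_k$, and is at most $m/n_k+2m/p^k$ in any case.
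\end{lemma}

\subsection{The size of the universal solution}

\begin{proposition}\label{prop:upper}
Every labeled tree $T$ of weight $m$ satisfies
\[
\sum_{w\in T}v(m_w-\lambda)\le m\Big(B_m(\lambda)+\frac2{p-1}\Big).
\]
\end{proposition}

The next theorem says that cancellations between trees do not improve this bound.

\begin{theorem}\label{th:universal}
There is an absolute constant $C$ such that, for every prime $p$, every $\lambda\in\Z_p\setminus\Z_{>0}$ and every $M\ge1$, the universal solution satisfies
\[
B_M(\lambda)-\frac{C}{\sqrt p}\ \le\ \max_{1\le m\le M}\frac{\log\|y_m\|}{m}\ \le\ B_M(\lambda)+\frac2{p-1}.
\]
\end{theorem}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
The integer $v(m_w-\lambda)$ is the number of $k\ge1$ such that $m_w\equiv\lambda\bmod p^k$. It is therefore enough to sum the bound of Lemma~\ref{lem:count} over $k$.
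\end{proof}

The upper bound in Theorem~\ref{th:universal} follows from Proposition~\ref{prop:upper}, formula~\eqref{eq:tree} and the ultrametric inequality. The rest of this section proves the lower bound.

\subsection{A family of model equations}

Let $N\ge0$ be an integer and let $c,q\in\Q_p$, with $q\neq0$. When $N=0$ we always take $c=0$, and we agree that $0^0=1$. Put
\[
I_N=\{(a,b):\ a\ge1,\ b\ge0,\ a+Nb>N\}.
\]
The \emph{model} $\mathcal M(N,c,q)$ is the equation
\begin{equation}\label{eq:model}
(\theta-\lambda)z=q\sum_{(a,b)\in I_N}t_{ab}\,x^a\,(cx^N+z)^b .
\end{equation}
It has a unique solution $z=\sum_{m>N}z_mx^m$ with $z_m\in\Q_p[t]$. Indeed, for such a series the right hand side has order greater than $N$, and its coefficient of $x^m$ involves only finitely many $t_{ab}$ and the $z_i$ with $i<m$. The model $\mathcal M(0,0,1)$ is equation~\eqref{eq:univ}.

If $(a,b)\in I_N$ and $m=a+Nb$, the coefficient of the monomial $t_{ab}$ in $z_m$ is $qc^b/(m-\lambda)$. Consequently
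\begin{equation}\label{eq:linear}
\frac{\|z_m\|}{|q|}\ge\frac{|c|^b}{|m-\lambda|}.
\end{equation}

The next lemma bounds one model from below by another one, of higher order. Its proof changes the unknown by removing the leading term, in the manner of MacLane's key polynomials~\cite{MacLane}, and then keeps only the part of highest weight in the parameters.

\begin{lemma}\label{lem:transfer}
Let $(\alpha,\beta)\in I_N$, and let $e\in\Q_p$ satisfy $|e|\ge\max(1,|c|)$. Set
\[
N'=\alpha+N\beta,\qquad q'=\frac qe,\qquad c'=\frac{q'\,c^{\beta}}{N'-\lambda}.
\]
Let $z$ and $z'$ be the solutions of $\mathcal M(N,c,q)$ and $\mathcal M(N',c',q')$. Then
\[
\frac{\|z_m\|}{|q|}\ \ge\ \frac{\|z'_m\|}{|q'|}\qquad\text{for all } m>N'.
\]
\end{lemma}

\begin{proof}
Denote the indeterminates of the second model by $t'_{ab}$, $(a,b)\in I_{N'}$.

\emph{Substitution.} Define $\tau_{ab}(t')$ by the following identity of power series in $x$ and $U$:
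\begin{equation}\label{eq:subst}
\sum_{a,b}\tau_{ab}(t')\,x^aU^b
=x^{\alpha}U^{\beta}+\sum_{(a,b)\in I_{N'}}t'_{ab}\,x^a\Big(\frac{U-cx^N}{e}\Big)^b .
\end{equation}
If $(a,b)\in I_{N'}$, then either $b\ge1$ or $a>N'>N$, so $a+Nb>N$. Every monomial $x^iU^j$ of $x^a(U-cx^N)^b$ has $i\ge1$ and $i+Nj=a+Nb$. Hence only indices in $I_N$ occur on the left of~\eqref{eq:subst}. Each of them receives finitely many contributions (recall that $c=0$ if $N=0$).

Since $1/e$ and $c/e$ belong to $\Z_p$, we have $\tau_{ab}\in\Z_p[t']$. Substitute $t_{ab}=\tau_{ab}(t')$ in $z$ and write the resulting series as $eu$, with $u=\sum u_mx^m$. A substitution with coefficients in $\Z_p$ cannot increase the Gauss norm, so
\begin{equation}\label{eq:zu}
\|z_m\|\ge|e|\,\|u_m\| .
\end{equation}
Taking $U=cx^N+eu$ in~\eqref{eq:subst}, equation~\eqref{eq:model} becomes
\[
(\theta-\lambda)u=q'x^{\alpha}(cx^N+eu)^{\beta}+q'\sum_{I_{N'}}t'_{ab}\,x^au^b .
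\]
Since $\alpha\ge1$, expanding the first term gives
\begin{equation}\label{eq:u}
(\theta-\lambda)u=(N'-\lambda)c'x^{N'}+x\,u\,J(x,u)+q'\sum_{I_{N'}}t'_{ab}\,x^au^b ,
\end{equation}
where $J$ is a polynomial over $\Q_p$ which does not depend on $t'$. The terms of the last sum with $b=0$ have $a>N'$. By induction on $m$ it follows that $u_m=0$ for $m<N'$ and that $u_{N'}=c'$.

\emph{Degeneration.} Give $t'_{ab}$ the weight $a+N'b-N'$, which is positive. We claim that, for $m\ge N'$, all the monomials of $u_m$ have weight at most $m-N'$. We denote by $u_m^*$ the part of $u_m$ of weight exactly $m-N'$.

The claim holds for $m=N'$, with $u^*_{N'}=c'$. Let $m>N'$, assume the claim for smaller indices, and take the coefficient of $x^m$ in~\eqref{eq:u}. The last sum contributes terms $q't'_{ab}u_{m_1}\cdots u_{m_b}$ with $m_1+\dots+m_b=m-a$. Their monomials have weight at most
\[
(a+N'b-N')+(m-a-N'b)=m-N',
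\]
and the part of weight $m-N'$ is $q't'_{ab}u^*_{m_1}\cdots u^*_{m_b}$. The expression $xuJ(x,u)$ is a $\Q_p$--linear combination of terms $x^au^b$ with $a,b\ge1$. Their contributions have weight at most $m-a-N'b<m-N'$.

This proves the claim, and it shows that $u^*=\sum_{m\ge N'} u_m^*x^m$ satisfies~\eqref{eq:u} with the term $xuJ$ deleted. In other words $u^*-c'x^{N'}$ solves $\mathcal M(N',c',q')$, so $u^*_m=z'_m$ for $m>N'$. As $u^*_m$ is obtained from $u_m$ by deleting monomials, $\|u_m\|\ge\|z'_m\|$. Together with~\eqref{eq:zu} this proves the lemma.
\end{proof}

\subsection{Choice of the scales}

Call \emph{truncation} of $\lambda$ any value taken by the sequence $(n_k)_{k\ge1}$, and write $V(n)=v(n-\lambda)$.

\begin{lemma}\label{lem:trunc}
\begin{enumerate}
\item If $n=n_k$, then $1\le k\le V(n)$ and $n\le p^{V(n)}$. In particular $n$ contributes at most $V(n)/n$ to $B(\lambda)$.
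\item If $n<n'$ are truncations, then $V(n)<V(n')$ and $n'>p^{V(n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first point follows from $p^k\mid n_k-\lambda$ and $n_k\le p^k$. For the second, write $n'=n_{k'}$. We have $n_k\le n$ for every $k\le V(n)$, so $k'>V(n)$. Thus $V(n')>V(n)$, and $p^{V(n)}$ divides the positive integer $n'-n$.
\end{proof}

We say that a truncation $n$ is \emph{strong} if $n^2\le p^{V(n)}$. Let $s_1<s_2<\cdots$ be the strong truncations (there may be finitely many, or none) and let $v_j=V(s_j)$. By Lemma~\ref{lem:trunc},
\begin{equation}\label{eq:strong}
1\le v_1<v_2<\cdots,\qquad s_j\le p^{v_j/2},\qquad s_{j+1}>p^{v_j}.
\end{equation}
If $n_k$ is not strong, then $n_k>p^{V(n_k)/2}\ge p^{k/2}$. Therefore
\begin{equation}\label{eq:weak}
B_M(\lambda)\le\sum_{s_j\le M}\frac{v_j}{s_j}+\frac1{\sqrt p-1}.
\end{equation}

\subsection{Proof of the lower bound in Theorem~\ref{th:universal}}

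We apply Lemma~\ref{lem:transfer} repeatedly, starting from the universal equation, to obtain models $\mathcal M(s_j,c_j,q_j)$. Put $s_0=0$, $c_0=0$, $q_0=1$ and $\beta_0=0$. For $j\ge1$ put $\beta_j=\lfloor (s_{j+1}-1)/s_j\rfloor$. For every $j\ge0$ set $\alpha_j=s_{j+1}-s_j\beta_j$, so that $(\alpha_j,\beta_j)\in I_{s_j}$. Choose $e_j\in\Q_p$ with $|e_j|=\max(1,|c_j|)$, and define
\[
q_{j+1}=\frac{q_j}{e_j},\qquad c_{j+1}=\frac{q_{j+1}\,c_j^{\beta_j}}{s_{j+1}-\lambda}.
\]
Let $z^{(j)}$ be the solution of $\mathcal M(s_j,c_j,q_j)$. Using Lemma~\ref{lem:transfer} $j$ times with $m=s_{j+1}$, then~\eqref{eq:linear}, and finally $|q_{j+1}|\le1$, we get
\begin{equation}\label{eq:yc}
\|y_{s_{j+1}}\|\ \ge\ \frac{\|z^{(j)}_{s_{j+1}}\|}{|q_j|}\ \ge\ \frac{|c_j|^{\beta_j}}{|s_{j+1}-\lambda|}\ \ge\ |c_{j+1}| .
\end{equation}

It remains to estimate $\phi_j=\log|c_j|$ for $j\ge1$. Write $\phi_j^+=\max(\phi_j,0)$. We have
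\begin{equation}\label{eq:phi}
\phi_1=v_1,\qquad \phi_{j+1}=v_{j+1}+\beta_j\phi_j-\sum_{i=1}^j\phi_i^+ ,
\end{equation}
and $s_{j+1}/s_j-1\le\beta_j\le s_{j+1}/s_j$.

First, \eqref{eq:phi} gives $\phi_{j+1}^+/s_{j+1}\le v_{j+1}/s_{j+1}+\phi_j^+/s_j$. Since $j\le v_j$ by~\eqref{eq:strong}, we deduce that $\phi_j^+/s_j\le v_1+\dots+v_j\le v_j^2$. Hence
\[
\sum_{i=1}^j\phi_i^+\le v_j^3\,p^{v_j/2}.
\]
Next, whatever the sign of $\phi_j$, we have $\beta_j\phi_j\ge(s_{j+1}/s_j)\phi_j-\phi_j^+$. Using $s_{j+1}>p^{v_j}$ we obtain
\[
\frac{\phi_{j+1}}{s_{j+1}}\ \ge\ \frac{\phi_j}{s_j}+\frac{v_{j+1}}{s_{j+1}}-2v_j^3\,p^{-v_j/2}.
\]
The $v_j$ are distinct positive integers. Summing over $j$ and using~\eqref{eq:yc},
\begin{equation}\label{eq:lower}
\frac{\log\|y_{s_j}\|}{s_j}\ \ge\ \sum_{i=1}^j\frac{v_i}{s_i}-2\sum_{l\ge1}l^3p^{-l/2}.
\end{equation}

Both $\sum_{l\ge1} l^3p^{-l/2}$ and $1/(\sqrt p-1)$ are bounded by an absolute constant times $p^{-1/2}$. The theorem now follows from~\eqref{eq:weak} and from~\eqref{eq:lower}, applied to the largest $s_j\le M$. If there is no such $s_j$, it follows from~\eqref{eq:weak} and $\|y_1\|=|1-\lambda|^{-1}\ge1$. \qed

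\section{The $p$--adic Briot--Bouquet problem}\label{sec:first}

\subsection{Notations and Statement of the Problem}

We return to equation~\eqref{eq:BB}, with $\lambda\in\Z_p\setminus\Z_{>0}$. Its solution is a formal invariant curve of the vector field $x\,\partial_x+(\lambda y+xG)\,\partial_y$. We ask when this curve converges, how large its disk of definition is, and how fast its coefficients can grow if it diverges.

For the second question we normalize $G$ to lie in $\Z_p[[x,y]]$, so that it converges on the open unit bidisk. Let $r(\lambda)$ be the largest $r\ge0$ such that, for every such $G$, the solution converges on $\{x\in\C_p:|x|<r\}$ and maps this disk into the open unit disk. By Cauchy's inequalities,
\begin{equation}\label{eq:r}
r(\lambda)^{-1}=\sup_{G\in\Z_p[[x,y]]}\ \sup_{m\ge1}\ |y_m(G)|^{1/m}.
\end{equation}
We denote by $\mathcal E$ the Fr\'echet space of the series $G\in\Q_p[[x,y]]$ which converge on all of $\C_p^2$.

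\subsection{Some known results}

The Sibuya--Sperber theorem gives convergence when $v(m-\lambda)=O(\log m)$. Conditions of the same polynomial kind are used in the non--Archimedean linearization theorems of Herman and Yoccoz~\cite{HY}, and by Di Vizio for $q$--difference equations~\cite{DV}. Explicit estimates for certain first order $p$--adic equations, with applications to foliations, were obtained by Druel~\cite{Druel}.

For the complex Siegel center problem, Yoccoz~\cite{Yoccoz} showed that the logarithm of the optimal radius plus the Bruno function is bounded. Carletti and Marmi~\cite{CM} estimated divergent linearizations in terms of the partial sums of the Bruno series. The two theorems below have the same form as these results.

\begin{remark}
The sum $B(\lambda)$ is indeed of Bruno type. If $\Omega(n)=\min_{1\le m\le n}|m-\lambda|$, then $\log\Omega(n)^{-1}$ is the number of $k$ with $n_k\le n$. Hence
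\[
B(\lambda)=\sum_{n\ge1}\frac{\log\Omega(n)^{-1}}{n(n+1)} .
\]
\end{remark}

\subsection{New results: optimal radius and optimal growth}

\begin{theorem}\label{th:radius}
We have $r(\lambda)>0$ if and only if $B(\lambda)<\infty$. In this case
\[
\big|\log r(\lambda)+B(\lambda)\big|\le\frac{C}{\sqrt p},
\]
where $C$ is an absolute constant.
\end{theorem}

\begin{proof}
The polynomial $y_m$ has degree at most $m$. By Lemma~\ref{lem:values},
\[
p^{-m/(p-1)}\|y_m\|\le\sup_{G\in\Z_p[[x,y]]}|y_m(G)|\le\|y_m\| .
\]
Insert this in~\eqref{eq:r} and let $M\to\infty$ in Theorem~\ref{th:univers al}.
\end{proof}

\begin{theorem}\label{th:growth}
Let $(A_m)_{m\ge1}$ be a non--decreasing sequence of real numbers. The following statements are equivalent.
\begin{enumerate}
\item The sequence $B_m(\lambda)-A_m$ is bounded above.
\item For every convergent $G\in K[[x,y]]$ there is a constant $C_G$ such that
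\begin{equation}\label{eq:class}
\log|y_m(G)|\le m\,(A_m+C_G)\qquad\text{for all } m\ge1 .
\end{equation}
\item An estimate~\eqref{eq:class} holds for a non--meagre set of $G\in\mathcal E$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). The substitution $y(\xi x)=\eta\,\tilde y(x)$ replaces $G$ by $(\xi/\eta)\,G(\xi x,\eta y)$. If we choose first $\eta$ and then $\xi$ small enough in $\Q_p^*$, all the coefficients of this series have absolute value at most $1$. Hence $|\xi|^m|y_m(G)|\le|\eta|\,\|y_m\|$, and (2) follows from the upper bound of Theorem~\ref{th:universal}.

Statement (2) implies (3) by Baire's theorem.

Assume (3). Lemma~\ref{lem:baire} gives a constant $C'$ with $\log\|y_m\|\le m(A_m+C')$ for all $m$. Since $(A_m)$ is non--decreasing, the lower bound of Theorem~\ref{th:universal} yields $B_M(\lambda)\le A_M+C'+C/\sqrt p$ for all $M$.
\end{proof}

Taking $A_m=0$ we see that the solution always converges when $B(\lambda)<\infty$, and that it diverges for a generic entire $G$ when $B(\lambda)=\infty$. Taking $A_m=\sigma\log m$, with $\sigma\ge0$, we see that all the solutions satisfy a Gevrey estimate $|y_m(G)|\le C_G^m\,m^{\sigma m}$ exactly when $B_m(\lambda)\le\sigma\log m+O(1)$.

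\section{Equations of arbitrary order}\label{sec:general}

\subsection{Notations and Statement of the Problem}

Let $F\in K[[x,Y_0,\dots,Y_r]]$ be convergent near the origin, and let $\varphi\in xK[[x]]$ be a formal solution of
\begin{equation}\label{eq:F}
F(x,\varphi,\theta\varphi,\dots,\theta^r\varphi)=0 .
\end{equation}
An equation written with ordinary derivatives, and analytic at the initial jet of its solution, takes this form after an elementary change of unknown; see~\cite[\S2.1]{GG}.

Put $\Phi=(\varphi,\theta\varphi,\dots,\theta^r\varphi)$. We assume that the series $\partial_{Y_i}F(x,\Phi)$ are not all zero. If $F\neq0$, this can always be arranged by replacing $F$ with a suitable partial derivative. Let $h$ be the least of the orders of these series, and write
\[
\partial_{Y_i}F(x,\Phi)=P_i\,x^h+O(x^{h+1}).
\]
The non--zero polynomial $P(X)=\sum_iP_iX^i$ is the \emph{indicial polynomial} of~\eqref{eq:F} along $\varphi$. Its roots in an algebraic closure of $K$ are the \emph{exponents}. We allow $\deg P<r$, so the singularity may be irregular.

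The problem is to characterize the polynomials $P$ for which $\varphi$ is necessarily convergent.

\begin{remark}[The linear case]\label{rem:linear}
For linear equations the answer is classical: one needs $v(m-\lambda)=O(m)$ for each exponent. We refer to~\cite[Chapter VI]{DGS} and~\cite[Chapter 13]{Kedlaya} for this theory. In the language of \S\ref{ssec:trees}, the only trees which occur are paths, so their labels are distinct, and
\[
\sum_{i\le m}v(i-\lambda)\le\frac m{p-1}+\max_{i\le m}v(i-\lambda).
\]
Necessity is shown by the equation $(\theta-\lambda)y=x/(1-x)$.
\end{remark}

\subsection{The main result}

\begin{theorem}\label{th:main}
Let $P\in K[X]$ be a non--zero polynomial. The following statements are equivalent.
\begin{enumerate}
\item $B(\lambda)<\infty$ for every root $\lambda$ of $P$ which lies in $\Z_p\setminus\Z$.
\item Every formal solution of an analytic equation~\eqref{eq:F}, along which the indicial polynomial is $P$, has a positive radius of convergence.
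\end{enumerate}
\end{theorem}

To compare (1) with the classical conditions, let $\log^*m$ be the least number of iterations of $\log$ needed to bring $m$ to a value at most $1$.

\begin{corollary}\label{cor:threshold}
\begin{enumerate}
\item Let $\varepsilon>0$. If every exponent $\lambda\in\Z_p\setminus\Z$ satisfies
\[
v(m-\lambda)=O\big(m/(\log^*m)^{1+\varepsilon}\big),
\]
then $\varphi$ converges.
\item There exist $\lambda\in\Z_p\setminus\Z$ with $v(m-\lambda)=O(m/\log^*m)$, and $G\in\mathcal E$, such that the formal solution of~\eqref{eq:BB} diverges.
\end{enumerate}
\end{corollary}

The exponent in (2) satisfies $|m-\lambda|^{1/m}\to1$. So the linear criterion of Remark~\ref{rem:linear} fails for nonlinear equations, even with $o(m)$ in place of $O(m)$.

\subsection{Proof of Theorem~\ref{th:main}}

Suppose first that (1) fails, so that $P(X)=Q(X)(X-\lambda)$ with $Q\in K[X]$, $\lambda\in\Z_p\setminus\Z$ and $B(\lambda)=\infty$. By Theorem~\ref{th:growth} there is $G\in\mathcal E$ for which the solution $\varphi$ of~\eqref{eq:BB} diverges. Applying $Q(\theta)$ to~\eqref{eq:BB} we get
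\[
P(\theta)\varphi-Q(\theta)\big(xG(x,\varphi)\big)=0 .
\]
The second term is $x$ times an entire function of $x,\varphi,\theta\varphi,\dots$. This is therefore an equation~\eqref{eq:F} with $h=0$ and indicial polynomial $P$, and (2) fails.

Now suppose that (1) holds. We first reduce~\eqref{eq:F} to the form~\eqref{eq:reduced}, by the standard argument of~\cite{Malgrange}. Fix an integer $L$ larger than $h$ and than all the integer roots of $P$. Write $\varphi=\varphi_L+x^L\psi$, where $\varphi_L$ is a polynomial of degree at most $L$ and $\psi\in xK[[x]]$. Put $\Phi_L=(\theta^i\varphi_L)_i$ and $\Psi_i=(\theta+L)^i\psi$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
0=F(x,\Phi_L)+x^L\sum_i\partial_{Y_i}F(x,\Phi_L)\,\Psi_i+x^{2L}H(x,\Psi_0,\dots,\Psi_r),
\end{equation}
with $H$ convergent.

Since $\Phi_L\equiv\Phi\bmod x^{L+1}$, we have $\partial_{Y_i}F(x,\Phi_L)=P_ix^h+O(x^{h+1})$. Since $\Psi_i=O(x)$ and $L>h$, identity~\eqref{eq:taylor} then shows that $x^{L+h+1}$ divides $F(x,\Phi_L)$. Dividing by $x^{L+h}$ and by the leading coefficient of $P$, we obtain
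\[
\prod_{\lambda}\big(\theta-(\lambda-L)\big)\,\psi=x\,G(x,\psi,\theta\psi,\dots,\theta^r\psi),
\]
where $G$ is convergent and $\lambda$ runs over the exponents, with multiplicity. After rescaling $x$ and $\psi$ as in the proof of Theorem~\ref{th:growth}, we may assume that the coefficients of $G$ have absolute value at most $1$. Then~\eqref{eq:tree} gives
\begin{equation}\label{eq:psi}
\log|\psi_m|\le\max_T\ \sum_\lambda\ \sum_{w\in T}v\big(m_w-(\lambda-L)\big),
\end{equation}
where $T$ runs over the labeled trees of weight $m$.

We claim that for each exponent the inner sum is at most a constant times $m$. There are three cases.
\begin{itemize}
\item If $\lambda\notin\Z_p$, then $\lambda$ is at positive distance from the compact set $\Z_p$. The terms of the sum are bounded above, and there are at most $m$ of them.
\item If $\lambda\in\Z$, then $\lambda-L<0$ and $n_k(\lambda-L)=p^k+\lambda-L$ for large $k$. Thus $B(\lambda-L)<\infty$, and Proposition~\ref{prop:upper} applies.
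\item If $\lambda\in\Z_p\setminus\Z$, then $n_k(\lambda)\to\infty$, so $n_k(\lambda-L)=n_k(\lambda)-L$ for large $k$. By (1) we have $B(\lambda-L)<\infty$, and Proposition~\ref{prop:upper} applies again.
\end{itemize}
By~\eqref{eq:psi} the series $\psi$ converges, and so does $\varphi$. \qed

\subsection{Proof of Corollary~\ref{cor:threshold}}

For (1) we must show that $B(\lambda)<\infty$. By Lemma~\ref{lem:trunc}, $B(\lambda)$ is at most the sum of $V(n)/n$ over the truncations $n$, and each interval $(p^k,p^{k+1}]$ contains at most one truncation. Hence the truncations with $V(n)<\sqrt n$ have a finite total contribution.

Let $\nu_1<\nu_2<\cdots$ be the other truncations; we may assume that there are infinitely many. The same lemma gives $\nu_{i+1}>p^{\sqrt{\nu_i}}$. For large $i$ it follows that $\sqrt{\nu_{i+1}}\ge\nu_i$, so $\nu_{i+2}>p^{\nu_i}$. Thus $\log^*\nu_i\ge i/2-O(1)$. The hypothesis then gives $V(\nu_i)/\nu_i=O(i^{-1-\varepsilon})$, which is summable.

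For (2) define $f_1=0$ and
\[
\mu_i=p^{f_1}+\dots+p^{f_i},\qquad f_{i+1}=f_i+\lceil \mu_i/i\rceil,\qquad \lambda=\sum_{i\ge1}p^{f_i}.
\]
Infinitely many digits of $\lambda$ are non--zero, so $\lambda$ is not a positive integer. We have $n_k=\mu_i$ for $f_i<k\le f_{i+1}$, whence $B(\lambda)\ge\sum_i1/i=\infty$. In particular $\lambda\notin\Z$, and Theorem~\ref{th:growth} provides the required $G$.

It remains to bound $v(m-\lambda)$. If $k=v(m-\lambda)$ exceeds $\log m$, then $m=n_k$. So $v(m-\lambda)\le\log m$ unless $m$ is one of the $\mu_i$. For these,
\[
v(\mu_i-\lambda)=f_{i+1}\le\log\mu_i+1+\mu_i/i .
\]
Finally $f_{i+1}\le2\mu_i$, so $\mu_{i+1}\le p^{2\mu_i+1}\le p^{p^{\mu_i}}$ for large $i$. Hence $\log^*\mu_i\le2i+O(1)$, and $v(m-\lambda)=O(m/\log^*m)$. \qed

\begin{remark}
The sufficiency of the condition applies in particular to algebraic differential equations. Its necessity is proved for analytic equations, with $G$ entire. We do not know whether $G$ can always be taken to be a polynomial.
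\end{remark}

\appendix

\section{Gauss norms and values of polynomials}

\begin{lemma}\label{lem:values}
If $f\in\Q_p[t_1,\dots,t_n]$ has total degree at most $m$, then
\[
p^{-m/(p-1)}\|f\|\le\max_{\Z_p^n}|f|\le\|f\| .
\]
\end{lemma}

\begin{proof}
The second inequality is clear. For the first, use Newton's interpolation formula $f=\sum_{\gamma}f_\gamma\prod_i\binom{t_i}{\gamma_i}$, where $\sum_i\gamma_i\le m$. Each $f_\gamma$ is an iterated finite difference of $f$ at the origin, so $|f_\gamma|\le\max_{\Z_p^n}|f|$. The Gauss norm of $\prod_i\binom{t_i}{\gamma_i}$ is $\prod_i|\gamma_i!|^{-1}\le p^{m/(p-1)}$.
\end{proof}

The next lemma relies on the fact that the degree of $y_m$ in the parameters grows only linearly. This fact is commonly exploited in complex small divisors problems; see~\cite{PM}.

\begin{lemma}\label{lem:baire}
If an estimate~\eqref{eq:class} holds for a non--meagre set of $G\in\mathcal E$, then there is a constant $C'$ such that $\log\|y_m\|\le m(A_m+C')$ for all $m$.
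\end{lemma}

\begin{proof}
Identify $G$ with the family $t=(t_{ab})$ of the coefficients of $xG$. The topology of $\mathcal E$ is defined by the norms $\max_{a,b}|t_{ab}|\,p^{k(a+b)}$, $k\ge1$. The sets
\[
\mathcal E_D=\{t\in\mathcal E:\ \log|y_m(t)|\le m(A_m+D)\text{ for all } m\},\qquad D=1,2,\dots,
\]
are closed, so by hypothesis one of them has an interior point $t^0$.

Since $a+b\ge1$, we can choose an integer $k\ge1$ with two properties: $|t^0_{ab}|\le p^{k(a+b)}$ for all $(a,b)$, and $\mathcal E_D$ contains every $t\in\mathcal E$ such that $|t_{ab}-t^0_{ab}|\le p^{-k(a+b)}$ for all $(a,b)$. The polynomial
\[
f(\tau)=y_m\big((t^0_{ab}+p^{k(a+b)}\tau_{ab})_{a,b}\big)
\]
involves finitely many variables and has degree at most $m$. On $\Z_p$--points it is bounded by $p^{m(A_m+D)}$. By Lemma~\ref{lem:values}, $\log\|f\|\le m(A_m+D+1)$.

We recover $y_m$ from $f$ by substituting $\tau_{ab}=p^{-k(a+b)}(t_{ab}-t^0_{ab})$, a polynomial of Gauss norm at most $p^{2k(a+b)}$. By~\eqref{eq:degree}, each monomial $\prod_w\tau_{a_wb_w}$ of $f$ satisfies $\sum_w(a_w+b_w)\le2m$. Hence $\|y_m\|\le p^{4km}\|f\|$.
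\end{proof}

\section{Proof of the counting lemma}\label{app:count}

We prove Lemma~\ref{lem:count}. The definition of a labeled tree implies, by induction, that the labels of pairwise incomparable nodes in the subtree rooted at $w$ add up to at most $m_w$.

The positive integers congruent to $\lambda$ modulo $p^k$ are $n_k,\ n_k+p^k,\ n_k+2p^k,\dots$. If $m<n_k$, none of them occurs as a label. The nodes with label exactly $n_k$ are pairwise incomparable, so there are at most $m/n_k$ of them.

Call a node \emph{marked} if its label is $n_k+ip^k$ with $i\ge1$. It remains to show that there are at most $2m/p^k$ marked nodes. They form a forest, in which the \emph{successors} of a marked node $w$ are its marked proper descendants that are not separated from $w$ by another marked node. Let $\Delta_w\ge0$ be $m_w$ minus the sum of the labels of the successors of $w$. The sum of all the $\Delta_w$ telescopes to the sum of the labels of the roots of the forest, so
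\[
\sum_{w\text{ marked}}\Delta_w\le m .
\]

If $w$ has no successor, then $\Delta_w=m_w>p^k$. If $w$ has exactly one successor, then $\Delta_w$ is a positive multiple of $p^k$. Thus at most $m/p^k$ marked nodes have fewer than two successors. In a finite forest, the nodes with at least two successors are no more numerous than those with none. The total number of marked nodes is therefore at most $2m/p^k$. \qed

\end{document}
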